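# Exact Calibration of Control Charts at Logarithmic Simulation Cost

Claude

*Autonomous unpublished manuscript*

## Abstract

A control chart for streaming data needs a very large in-control average run length ($ARL_0$). Ordinary Monte Carlo calibration costs about $ARL_0$ simulations, while rare-event estimates can be badly wrong when their Markov chains fail to mix. We turn any monitoring statistic into a p-value that is exactly uniform in control, whether or not the chains mix, and that can be exponentially small in the number of simulations. With exact conditional sampling, order $\log^2 ARL_0$ simulations keep this p-value within a constant factor of the true one in the direction that affects power, and no valid method needs fewer. With no mixing assumption, the p-value attains the sharp isoperimetric bound for every Lipschitz statistic of Gaussian data, in polynomial time and without knowing the Lipschitz constant. No black-box rule that fixes its control limit in advance can do so. We obtain distribution-free profile charts whose in-control run length is exactly geometric with any prescribed mean.

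## 1. Introduction

In statistical process control (SPC), a chart signals that a process is out-of-control (OOC) when a monitoring statistic $S$ exceeds a control limit. The limit determines how often an in-control (IC) process produces a false alarm. When observations arrive quickly, the probability $\alpha$ of a false alarm at each time must be very small.

Iguchi, Barrientos, Chicken and Sinha (2024) ask for $ARL_0>10^6$ in nonparametric profile monitoring. They identify calibration as the obstacle, because existing charts set their limits by simulating false alarms. Their eigenvector perturbation (EP) chart instead extrapolates a normal distribution fitted to bootstrap replicates. This works well in their experiments, but it does not deliver a specified or guaranteed $ARL_0$.

Our goal is to remove the calibration obstacle for an arbitrary statistic. A coin toss also has an exact false alarm probability, so the task is to obtain exactness together with power. We use two ideas.

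- **Start the simulation at the observed data.** We descend through nested sets $\{S>\ell_j\}$ and carry out one Markov chain Monte Carlo test in each. Although these tests are dependent, the product of their p-values is exactly uniform.
- **Use isoperimetry in place of mixing.** A chain may be trapped in one part of a rare set. Under a Gaussian law, however, every part of a rare set has a large boundary. A trapped chain therefore still accumulates evidence.

Write $L=\log(1/\alpha)$. Our main results are as follows.

1. The p-value is exact for every statistic, every reversible chain and every chain length (Theorem 1).
2. For every $\sigma$-Lipschitz statistic of a standard Gaussian vector in $\mathbb R^n$, the chart signals once $S$ slightly exceeds $\operatorname{median}(S)+\sigma z_\alpha$, where $z_\alpha$ is the upper normal quantile. The cost is polynomial in $n$ and $L$, and only crude bounds on $\sigma$ are needed (Theorem 3).
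3. A limit computed in advance from $B$ evaluations of $S$, and valid for every norm, must sometimes be too large by a factor of about $\sqrt{L/\log B}$ (Proposition 1).
4. With $B$ conditional draws, the smallest achievable excess of a valid log p-value has order $\min\{L,\ L^2/B+L/\sqrt B\}$, and the descent attains it (Theorem 4).

Section 2 reviews earlier work. Section 3 constructs the chart, and Section 4 studies its power and cost. Section 5 applies it to profiles, and Section 6 discusses limitations. All proofs are in the supplementary material that follows.

## 2. Background

### 2.1 Profile monitoring

At time $t$ we observe a profile
$$y_i^t=f^t(x_i^t)+\epsilon_i^t,\qquad i=1,\dots,n.$$
The $m$ historical profiles at times $1-m,\dots,0$ are IC, with an unknown common function $f$. If $T_0$ is the time of the first alarm when no change occurs, then $ARL_0=\mathbb E T_0$.

Exact distribution-free charts exist for particular statistics, such as those with a known distribution under the sequential normal scores of Conover, Tercero-Gómez and Cordero-Franco (2017). Chen, Zi and Zou (2016) obtain geometric run lengths from permutation limits computed online. Computing such limits by random permutations again takes order $1/\alpha$ draws.

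### 2.2 Monte Carlo tests and splitting

Besag and Clifford (1989) constructed Markov chain tests that are valid without mixing; Howes (2023) gives a review. Later developments include Chikina, Frieze and Pegden (2017), Barber and Ramdas (2026), and the e-values of Dombowsky, Engelhardt and Ramdas (2026). These methods compare the data with $B$ simulated copies, and their resolution is of order $1/B$ at best.

Harrison (2012) obtains smaller valid p-values by importance sampling. These are conservative, and their power depends on a good proposal distribution.

Multilevel splitting estimates a rare probability as a product of conditional probabilities (Au and Beck 2001). With exact conditional sampling, its relative variance is of order $L^2/B$ for large $B$ (Guyader, Hengartner and Matzner-Løber 2011). Golikov et al. (2026) use it to estimate permutation p-values. An estimated p-value need not be valid, even if it is unbiased.

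Our construction is closest to the linked importance sampling of Neal (2005). The forward and reverse identity in the proof of Theorem 1 is a version of his, and a similar identity underlies conditional sequential Monte Carlo (Andrieu, Doucet and Holenstein 2010). Neal uses it to prove unbiasedness for normalizing constants. To our knowledge, the exact uniformity, the power guarantee without mixing and the minimax cost of a valid p-value are new.

## 3. Methodology

### 3.1 Calibration framework

Let $X$ be the data examined at one monitoring time, and let $P$ be its IC law. This may be a conditional law, as in Section 5. Let $S$ be any real measurable statistic.

Choose levels and sets
$$-\infty=\ell_0<\ell_1<\dots<\ell_J<\ell_{J+1}=\infty,\qquad A_j=\{S>\ell_j\}.$$
For $0\le j\le J$, let $K_j$ be a Markov kernel on $A_j$ that is reversible for the restriction of $P$ to $A_j$. For example, take any $P$-reversible chain and reject the moves that leave $A_j$. The kernels need not be irreducible.

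### 3.2 Constructing the descent chart

**Algorithm 1 (descent).** The inputs are $X$ and an integer $N\ge1$.

1. Find $k$ with $X\in A_k\setminus A_{k+1}$, and set $x=X$.
2. For $j=k,k-1,\dots,0$:
   - Draw $I_j$ uniformly from $\{1,\dots,N\}$, and set $X_{j,I_j}=x$.
   - Run $K_j$ from $x$ independently to the left and to the right, filling in a path $X_{j,0},\dots,X_{j,N}$.
   - Set $F_j=N^{-1}\#\{1\le i\le N:X_{j,i}\in A_{j+1}\}$.
   - Set $x=X_{j,0}$.
3. Draw $\zeta$ uniformly from $(0,1)$. With counts over $1\le i\le N$, set
$$V=\frac{\#\{i:S(X_{k,i})>S(X)\}+\zeta\,\#\{i:S(X_{k,i})=S(X)\}}{N}.$$
4. Return $\hat p=V\prod_{j<k}F_j$, and signal if $\hat p\le\alpha$.

For $J=0$ this is the randomized serial test of Besag and Clifford.

**Theorem 1 (exactness).** *If $X\sim P$, then $\hat p$ is uniform on $(0,1)$. This holds for every statistic, every choice of levels and reversible kernels, and every $N$. The algorithm uses at most $(J+1)N$ transitions, and $N\sum_{j=0}^JP(A_j)$ transitions on average in control.*

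### 3.3 Determining the levels

The control limit for $\hat p$ is $\alpha$ itself. The levels affect only power and cost, so any pilot run independent of $X$ may be used to choose them.

A natural target is $P(A_j)\approx2^{-j}$. Then $J$ has order $L$, and an IC observation costs about $2N$ transitions.

For illustration, suppose $P(A_j)=2^{-j}$ and $K_j$ samples exactly from $P(\cdot\mid A_j)$. Take $J=40$ and $N=20$. For $X\in A_{40}$, the conditional mean of $\hat p$ is at most $0.525^{40}<7\times10^{-12}$. Thus 820 draws give $\hat p\le10^{-10}$ with probability above $0.93$, while an IC observation needs fewer than 40 draws on average.

## 4. Performance

Below, $c$ and $C$ denote positive universal constants. We write $\bar\Phi$ for the standard normal tail and $z_\alpha=\bar\Phi^{-1}(\alpha)$.

### 4.1 The general setup

Suppose now that $X\sim Q$, where $Q\le e^HP$ as measures. Our costs are polynomial in $H$, so exponentially large likelihood ratios are allowed. If $Q$ only has finite Kullback–Leibler divergence $\mathrm{KL}$ from $P$, discarding an event of probability $\varepsilon\le1/2$ gives $H\le(\mathrm{KL}+1)/\varepsilon+1$.

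Norms and inner products of functions are in $L^2(P)$. For $u$ vanishing outside $A_j$, put $\mathcal E_j(u)=\langle u,u-K_ju\rangle$. We call $K_j$ *positive* if $\langle u,K_ju\rangle\ge0$ for all such $u$. Every lazy reversible kernel is positive.

**Theorem 2.** *Let the kernels be positive, let $G$ be a measurable set, and let $D\ge1$ and $q_j\ge0$. Suppose that for each $j<J$ and each $u$ vanishing outside $A_j\cap G$,*
$$\int_{A_{j+1}}u^2\,dP\le q_j\|u\|^2+D\,\mathcal E_j(u).\tag{1}$$
*Then, for every $\eta>0$, the inequalities $F_j\le q_j+\eta$ hold for all $j<k$, except with probability at most*
$$Je^H\left\{2e^{-N\eta/(1+D)}+NP(G^c)\right\}.$$

Condition (1) says that a nearly stationary distribution cannot put mass much above $q_j$ on the next set. It allows many stationary distributions. A spectral gap is one sufficient condition.

**Corollary 1.** *Let $0<\varepsilon<1$. Suppose that the kernels are positive with spectral gap at least $\kappa\in(0,1]$, that $P(A_{j+1}\mid A_j)\ge1/4$ for $j<J$, and that $P(A_J)\le e^{-\varepsilon}\alpha$. If*
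$$N\ge 192\,J^2\,\frac{H+\log(2J/\varepsilon)}{\kappa\varepsilon^2},$$
*then the chart signals with probability at least $Q(S>\ell_J)-\varepsilon$.*

### 4.2 Power without mixing

The upper level sets of a monitoring statistic are often disconnected, with different components corresponding to different faults. The next theorem therefore assumes no spectral gap.

Let $P=N(0,I_n)$, and let $K_0$ draw independently from $P$. For $j\ge1$, let $K_j$ propose from
$$N\big(\rho^2x,\ (1-\rho^4)I_n\big),\qquad \rho^2=1-\delta^2,\tag{2}$$
and reject proposals outside $A_j$. Each transition evaluates $S$ once.

Let $\ell_1$ be any number with $P(S>\ell_1)\le1/2$, for example the median or an ordinary Monte Carlo upper bound for it. Put $\ell_j=\ell_1+(j-1)\Delta$ for $1\le j\le J$.

**Theorem 3 (isoperimetric power).** *Given $n$, $\alpha\in(0,1/2)$, $\varepsilon\in(0,1)$, $M\ge1$ and $H\ge0$, there are explicit $\Delta,J,\delta,N$, with $(J+1)N$ polynomial in $n,L,1/\varepsilon,M,H$, for which the following holds.*

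*Let $S$ be any $\sigma$-Lipschitz function with $1/M\le\sigma\le M$, and let $X\sim Q\le e^HP$. With probability at least $1-\varepsilon$, either $S(X)\le\ell_1$ or*
$$\hat p\le\max\left\{\alpha,\ e^{\varepsilon}\,\bar\Phi\!\left(\frac{S(X)-\ell_1}{\sigma}\right)\right\}.\tag{3}$$
*In particular, the probability that $S(X)\ge\ell_1+\sigma(z_\alpha+2\varepsilon)$ and the chart does not signal is at most $\varepsilon$.*

The normal tail in (3) is the bound of Sudakov and Tsirelson (1974) and Borell (1975). It is sharp, since it equals the true p-value when $S$ is linear and $\ell_1$ is its median. The algorithm attains it without being told $\sigma$. If $M$ is wrong, or $S$ is not Lipschitz at all, the false alarm probability is still exactly $\alpha$.

If $S$ is a norm with least Lipschitz constant $\sigma$, its true control limit is at least $\max\{\operatorname{median}(S),\sigma z_\alpha\}$. With $\ell_1$ the median, the threshold $\ell_1+\sigma z_\alpha$ is therefore at most twice the true limit, and the ratio tends to one as $\alpha\to0$. For convex $S$ a similar bound can be read from a subgradient at $X$. Theorem 3 uses neither convexity nor gradients.

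### 4.3 Comparing with limits fixed in advance

Conventional calibration computes a limit before the data arrive. The following bound covers all black-box rules of this kind, including importance sampling and splitting.

**Proposition 1.** *Let $P=N(0,I_n)$ and $\alpha<1/4$. A randomized rule evaluates $S$ at $B\ge1$ adaptively chosen points and returns a limit $U$. Suppose that $\Pr(S(X)>U)\le\alpha$ for every norm $S$, where $X\sim P$ is independent of the rule. Then, when $S$ is the Euclidean norm,*
$$\Pr\left(U>z_{2\alpha}\sqrt{\frac{n}{2\log(8B)}}\right)\ge\frac12.$$

Take $n=\lceil L^2\rceil$ and let $\alpha\to0$. The true limit and the threshold in Theorem 3 are both $(1+o(1))\sqrt n$. A fixed limit of that size requires $B\ge\alpha^{-1+o(1)}$ evaluations. The descent needs only a power of $\log(1/\alpha)$ when $M$ and $H$ are polynomial in $n$.

### 4.4 The smallest possible simulation cost

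To separate the cost of validity from the cost of mixing, consider exact conditional sampling. The statistic has an unknown continuous IC law. A rule sees $S(X)$ and may request at most $B$ independent draws. Each comes from the law of $S$ given $S>\ell$, for an adaptively chosen $\ell$.

The rule returns $\hat p\in[0,1]$. It is *valid* if $\Pr(\hat p\le a)\le a$ for all $a$ and all continuous laws. Let $p$ be the true p-value. We measure the evidence lost on the observations where the ideal chart signals:
$$\mathcal R(\alpha,B)=\inf_{\text{valid rules}}\ \sup_{\text{laws}}\ \mathbb E\big[\log_+(\hat p/p)\,\big|\,p\le\alpha\big].$$

**Theorem 4 (optimal cost).** *For $L\ge1$ and $1\le B\le1/\alpha$,*
$$c\min\left\{L,\ \frac{L^2}{B}+\frac{L}{\sqrt B}\right\}\le\mathcal R(\alpha,B)\le C\min\left\{L,\ \frac{L^2}{B}+\frac{L}{\sqrt B}\right\}.$$
*For $B\ge40L$, Algorithm 1 attains the upper bound, with its pilot draws included in $B$.*

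Thus order $L$ draws are necessary and sufficient to keep the loss below a small fixed fraction of $L$. Order $L^2$ draws are necessary and sufficient to keep it bounded.

## 5. Application to Profile Monitoring

Put $Z_i^t=(x_i^t,y_i^t)$, and call $i$ a *site*. We make one IC assumption.

**(E)** The law of the array $(Z_i^t)$ is unchanged when finitely many times are permuted, separately at each site.

This holds if the sites are independent and each is exchangeable over time. It allows any $f$, any number of predictors and any error distribution. Errors may share a site effect over time, and predictors may be fixed, jittered or redrawn independently.

Let $\mathcal B^t$ be the collection of multisets $\{Z_i^s:1-m\le s\le t\}$, one for each site. Algorithm 1 can be applied at time $t$ in three ways, with fresh randomization each time.

**(A) Permutation chart.** Take $X=Z^t$, and let $P$ be the product of the empirical distributions of the multisets. The statistic, levels and kernels may depend on $\mathcal B^t$. One positive kernel redraws a random site from its multiset and rejects moves that leave $A_j$.

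**(B) Score chart.** Take $P=N(0,I_n)$ and $X=\xi^t$, where
$$\xi_i^t=\Phi^{-1}\!\left(\frac{\#\{s\le t:y_i^s<y_i^t\}+\zeta_i^t\,\#\{s\le t:y_i^s=y_i^t\}}{m+t}\right)$$
and the $\zeta_i^t$ are independent uniforms.

**(C) Window chart.** Let $X$ be the whole observed array, and let $P$ be the law of a uniformly random rearrangement within each site. This allows any statistic with memory, including the EP statistic.

**Theorem 5.**

1. *Under (E), charts (A) and (B) produce independent uniform p-values. Hence $T_0$ is geometric and $ARL_0=1/\alpha$ exactly, for all $m$, $n$ and $\alpha$.*
2. *Under (E), chart (C) satisfies $\Pr(T_0\le t)\le\alpha t$ and $ARL_0\ge1/(2\alpha)$.*
3. *Whatever law generates the profiles, Theorem 2 applies to (A), and Theorems 2 and 3 apply to (B), conditionally on the data and with $H=n\log(m+t)$.*

Consequently, every Lipschitz statistic of the scores gives a distribution-free chart with an exact $ARL_0$, which may be exponential in $n$. The chart has polynomial cost and the detection guarantee (3).

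## 6. Discussion

A very large $ARL_0$ can be set exactly without simulating false alarms and without trusting a mixing time. Poor mixing can reduce the power of the descent chart, but it cannot change the false alarm probability. For Lipschitz statistics of Gaussian scores, the loss of power is limited by the isoperimetric bound.

Several limitations remain. The polynomial in Theorem 3 has high degree, and its parameters are not practical recommendations. We have not verified condition (1) for the raw EP statistic under permutations, so for that chart we prove only the false alarm guarantee. Finally, (E) excludes autoregressive errors and general within-profile correlation. Theorem 1 still applies to those models when a reversible chain is available for the IC law, or for its conditional law given a sufficient statistic.

---

# Supplementary Material

## S1. Proof of Theorem 1

Let $\Pi_{j,i}(x,d\omega)$ be the law of a path $\omega=(\omega_0,\dots,\omega_N)$ obtained by setting $\omega_i=x$ and running $K_j$ independently in both directions. By reversibility, the measure on paths
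$$\mathbf P_j(d\omega)=\int_{A_j}P(dx)\,\Pi_{j,i}(x,d\omega)\tag{4}$$
does not depend on $i\in\{0,\dots,N\}$.

**An auxiliary ascent.** Start with $X_{0,0}\sim P$. At level $j$, run $K_j$ for $N$ steps from $X_{j,0}$, and then draw $I_j$ uniformly from $\{1,\dots,N\}$. If $X_{j,I_j}\in A_{j+1}$, set $X_{j+1,0}=X_{j,I_j}$ and continue. Otherwise stop, and set $k=j$ and $X=X_{j,I_j}$. Define $\hat p$ from these paths as in Algorithm 1.

**The ascent and the descent have the same law.** Let $\mathsf D_j(x,\cdot)$ be the law of the paths and indices produced by running step 2 through levels $j-1,\dots,0$ from $x$. For $j=0$ nothing is produced.

We claim that, on the event that the ascent reaches level $j$, the joint law of $x=X_{j,0}$ and all lower paths and indices is
$$1_{A_j}(x)\,P(dx)\,\mathsf D_j(x,\cdot).$$
This is true for $j=0$. Assume it for $j$, and add the level-$j$ path and the index $I_j=i$. The resulting measure is $N^{-1}\mathbf P_j(d\omega)\,\mathsf D_j(\omega_0,\cdot)$. By (4), with $x'=\omega_i$, it equals
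$$1_{A_j}(x')\,P(dx')\,N^{-1}\Pi_{j,i}(x',d\omega)\,\mathsf D_j(\omega_0,\cdot)=1_{A_j}(x')\,P(dx')\,\mathsf D_{j+1}(x',\cdot).$$
Restricting to $x'\in A_{j+1}$ proves the claim for $j+1$. Restricting to $x'\notin A_{j+1}$ shows that the two experiments have the same law on $\{k=j\}$.

**The p-value is uniform in the ascent.** Let $V_j$ be the randomized rank of $X_{j,I_j}$ in its path, computed as in step 3. Given that path and the past, $V_j$ is uniform. Almost surely, the ascent continues exactly when $V_j<F_j$.

Put $R_j=V_j$ if the ascent stops at level $j$, and $R_j=F_jR_{j+1}$ if it continues. Then $\hat p=R_0$.

We show by backward induction that $R_j$ is uniform given everything drawn before the level-$j$ path is run. For $j=J$ this holds because $R_J=V_J$. For $j<J$, condition also on the level-$j$ path. With probability $F_j$ the ascent continues, and by induction $R_j$ is uniform on $(0,F_j)$. With probability $1-F_j$ it stops, and $R_j$ is uniform on $(F_j,1)$. Hence $R_j$ is uniform on $(0,1)$.

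Finally, the descent uses $N$ transitions at level $j$ exactly when $X\in A_j$. This gives both cost statements. ∎

## S2. Proofs of Theorem 2 and Corollary 1

**Domination of the paths.** Let $\nu_j$ be the law of the state entering level $j$, restricted to the event $\{k\ge j\}$. We claim that $\nu_j\le e^HP|_{A_j}$.

This is clear for $j=J$. The measure $\nu_j$ is the sum of $Q|_{A_j\setminus A_{j+1}}$ and the law of the state leaving level $j+1$. By induction and invariance, the latter is at most $e^HP|_{A_{j+1}}$. This proves the claim. By (4), the level-$j$ path has law at most $e^H\mathbf P_j$.

**A deviation bound.** We use the Feynman–Kac operator method; see Wu (2000) for continuous time. Fix $j<J$ and write $q=q_j$. We may assume $q<1$.

Put $\theta=1/(1+D)$ and $s=-\log(1-\theta)$, so that $s\ge\theta$ and $e^s\le2$. Let $\mathsf M$ be multiplication by $1_G\exp(s1_{A_{j+1}}/2)$ on $L^2(P|_{A_j})$. For any $v$, let $u=\mathsf Mv$. By (1),
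$$\|v\|^2\ge\|u\|^2-\theta\int_{A_{j+1}}u^2\,dP\ge(1-\theta q)\|u\|^2-\theta D\,\mathcal E_j(u).$$
Since $\theta D=1-\theta\le1-\theta q$, the right side is at least $(1-\theta q)\langle u,K_ju\rangle$.

The operator $\mathsf MK_j\mathsf M$ is self-adjoint and positive. Its norm is therefore at most
$$(1-\theta q)^{-1}\le(1-\theta)^{-q}=e^{sq}.$$
It follows that
$$\int e^{sNF_j}\prod_{i=1}^N1_G(\omega_i)\,d\mathbf P_j=\big\langle\mathsf M1,(\mathsf MK_j\mathsf M)^{N-1}\mathsf M1\big\rangle\le2e^{sqN}.$$
Markov's inequality and a union bound over the states outside $G$ give
$$\mathbf P_j(F_j>q+\eta)\le2e^{-N\eta/(1+D)}+NP(G^c).$$
Multiplying by $e^H$ and summing over $j<J$ proves Theorem 2. ∎

**Proof of Corollary 1.** Let $\pi_j=P(A_{j+1}\mid A_j)$. Splitting $u$ into its mean on $A_j$ and the remainder gives
$$\|u1_{A_{j+1}}\|\le\sqrt{\pi_j}\,\|u\|+\sqrt{\mathcal E_j(u)/\kappa}.$$
Squaring shows that (1) holds, with $G$ the whole space, for
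$$q_j=\pi_j+\eta,\qquad D=(1+1/\eta)/\kappa.\tag{5}$$

Take $\eta=\varepsilon/(8J)$. Then $N\eta/(1+D)\ge N\eta^2\kappa/3\ge H+\log(2J/\varepsilon)$. By Theorem 2, except with probability $\varepsilon$, we have $F_j\le\pi_j+2\eta\le e^{\varepsilon/J}\pi_j$ for all $j<k$. If also $X\in A_J$, then $\hat p\le e^\varepsilon P(A_J)\le\alpha$. ∎

## S3. Proof of Theorem 3

The idea of extracting guarantees from nearly stationary distributions of a slowly mixing chain appears, for other problems, in Liu et al. (2024).

Let $\varphi$ be the normal density, and let $\lambda(z)=\varphi(z)/\bar\Phi(z)$. We have $0<\lambda'<1$ (Sampford 1953), and $\max(z,1/2)\le\lambda(z)\le z+1$ for $z\ge0$.

The Gaussian isoperimetric inequality states that the $r$-neighborhood of a set of measure $\Phi(a)$ has measure at least $\Phi(a+r)$. With the coarea inequality (Bobkov and Houdré 1997), it gives
$$\int|\nabla v|\,dP\ge\int_0^\infty\varphi\big(\Phi^{-1}(P(v>t))\big)\,dt$$
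for Lipschitz $v\ge0$. Because $\lambda$ is increasing, it follows that
$$\int|\nabla v|\,dP\ge\lambda(z)\int v\,dP\qquad\text{whenever }P(v>0)\le\bar\Phi(z).\tag{6}$$

**Lemma.** *There is a universal $C_0\ge2$ with the following property. Let $0<r\le1/4$, $0<\delta\le r^5n^{-3/2}$ and $G=\{|x|\le1/\delta\}$. Let $A$ and $A'$ be Borel sets such that $P(A)\le\bar\Phi(z)$ and $A$ contains the open $r$-neighborhood of $A'$. Let $\mathcal E$ be the Dirichlet form of the chain (2) restricted to $A$ by rejection. Then every $u$ vanishing outside $A\cap G$ satisfies*
$$\int_{A'}u^2\,dP\le\left\{\frac1{1+\lambda(z)\,r(1-2r)}+C_0r^2\right\}\|u\|^2+\frac{C_0n}{\delta^2}\,\mathcal E(u).$$

**Proof.** Assume $\|u\|=1$. Replace $A'$ by $A'\cap G$, which we may assume is nonempty.

*Step 1: a coupling.* Let $Y,g,g'$ be independent standard Gaussian vectors, and set
$$X=\rho Y+\delta g,\qquad X'=\rho Y+\delta g',\qquad\tilde g=\delta Y-\rho g.$$
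Then $(X,X')$ is a stationary step of (2), so
$$\mathcal E(u)=\tfrac12\,\mathbb E\big[(u(X)-u(X'))^2;\ X,X'\in A\big].$$

The vectors $X,\tilde g,g'$ are independent standard Gaussians, and $Y=\rho X+\delta\tilde g$ and $g=\delta X-\rho\tilde g$. Put $\Gamma=1+|\tilde g|+|g'|$. It is independent of $X$, and $\mathbb E\Gamma^3\le Cn^{3/2}$. Since $1-\rho\le\delta^2$, on $\{X\in G\}$ we have
$$|g-g'|\le\Gamma,\qquad|Y-X|\le\delta\Gamma,\qquad|Y-X'|\le2\delta\Gamma.\tag{7}$$

*Step 2: a test function.* Let $\mu(y)=\mathbb E[u(X)^2\mid Y=y]$. This function is smooth, and $\int\mu\,dP=1$. Differentiating the Gaussian kernel and symmetrizing gives
$$\nabla\mu(Y)=\frac{\rho}{2\delta}\,\mathbb E\big[(u(X)^2-u(X')^2)(g-g')\mid Y\big].\tag{8}$$

Let $\psi(y)$ equal one when $\operatorname{dist}(y,A')\le r^2$ and zero when $\operatorname{dist}(y,A')\ge r-r^2$. In between, let it be linear in this distance. Put
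$$a=\mathbb E\big[u(X)^2;\ \operatorname{dist}(Y,A')<r^2\big].$$
Then
$$\int\mu\psi\,dP\ge a,\qquad\int\mu|\nabla\psi|\,dP\le\frac{1-a}{r(1-2r)}.$$
The function $\mu\psi$ is Lipschitz and vanishes outside $A$. Applying (6) to it yields
$$\lambda(z)\,a\le\frac{1-a}{r(1-2r)}+\int\psi|\nabla\mu|\,dP.\tag{9}$$

*Step 3: the gradient term.* By (8), the last integral is at most
$$\frac1{2\delta}\,\mathbb E\big[\psi(Y)\,|u(X)^2-u(X')^2|\,|g-g'|\big].$$
The integrand vanishes when neither $X$ nor $X'$ lies in $A$.

By Cauchy–Schwarz, symmetry and (7), the event that both lie in $A$ contributes at most
$$\frac1{2\delta}\,\big(2\mathcal E(u)\big)^{1/2}\big(4\,\mathbb E[u(X)^2\Gamma^2]\big)^{1/2}\le\frac{C\sqrt{n\,\mathcal E(u)}}{\delta}.$$

By symmetry, the event that exactly one lies in $A$ contributes
$$\delta^{-1}\,\mathbb E\big[\psi(Y)\,u(X)^2\,|g-g'|;\ X'\notin A\big].$$
If $\psi(Y)>0$ and $X'\notin A$, then $|Y-X'|>r^2$. When $u(X)\ne0$, (7) then forces $2\delta\Gamma>r^2$. This contribution is therefore at most
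$$\delta^{-1}\,\mathbb E\big[\Gamma\,(2\delta\Gamma/r^2)^2\big]\le C\delta n^{3/2}r^{-4}\le Cr.$$

Substituting both bounds into (9) and solving for $a$, we obtain
$$a\le\frac1{1+\lambda(z)\,r(1-2r)}+Cr^2+\frac{Cr\sqrt{n\,\mathcal E(u)}}{\delta}.$$

*Step 4: returning to $X$.* By (7) and the independence of $\Gamma$ and $X$,
$$\int_{A'}u^2\,dP\le a+\Pr(\delta\Gamma\ge r^2)\le a+Cr^3.$$
The inequality $r\sqrt{n\mathcal E(u)}/\delta\le r^2+n\mathcal E(u)/\delta^2$ completes the proof. ∎

**Choice of parameters.** For a sufficiently small universal $c$, set
$$z_*=z_\alpha+2,\qquad r_0=c\varepsilon/z_*^3,\qquad r_*=r_0/M^2,$$
$$\Delta=\frac{r_0}M,\qquad J=\left\lceil\frac{z_*}{r_*}\right\rceil+1,\qquad\delta=\frac{c\,r_*^5}{n^{3/2}(1+H)},\qquad N=\lceil\delta^{-4}\rceil.$$
These do not depend on $S$ or $\sigma$. Since $z_\alpha\le\sqrt{2L}$, the cost $(J+1)N\le\delta^{-5}$ is polynomial as claimed.

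Put $r=\Delta/\sigma\in[r_*,r_0]$ and $t_j=(j-1)r$. For $1\le j<J$, isoperimetry gives $P(A_j)\le\bar\Phi(t_j)$. The Lipschitz property shows that $A_j$ contains the open $r$-neighborhood of $A_{j+1}$. The Lemma therefore gives (1) at these levels, with $D=C_0n/\delta^2$.

At level zero the spectral gap is one. Taking $\eta=r_*^2$ in (5) gives (1) with $q_0=1/2+\eta$ and the same $D$.

All the kernels are positive. Indeed, the quadratic form of (2) is $\mathbb E\big[(\mathbb E[u(X)\mid Y])^2\big]$, and rejection adds a nonnegative multiplication operator.

For small $c$ we have
$$\frac{N\eta}{1+D}\ge\frac1\delta,\qquad P(G^c)\le e^{-(1/\delta-\sqrt n)^2/2}\le e^{-1/\delta},\qquad H\le\frac1{2\delta}.$$
The failure probability in Theorem 2 is thus at most $2\delta^{-5}e^{-1/(2\delta)}\le\delta\le\varepsilon$.

**Multiplying the factors.** Work on the complementary event. If $1\le j<k$ and $t_j\le z_*$, then $\lambda(t_j)\le2z_*$, and so
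$$F_j\le\frac1{1+\lambda(t_j)\,r(1-2r)}+(C_0+1)r^2\le\exp\{-\lambda(t_j)r+Cz_*^2r^2\}.$$
Since $\lambda'<1$, we also have $\bar\Phi(t_{j+1})/\bar\Phi(t_j)\ge\exp\{-\lambda(t_j)r-r^2/2\}$. Hence, when $k\ge1$,
$$F_j\le e^{Cz_*^2r^2}\,\frac{\bar\Phi(t_{j+1})}{\bar\Phi(t_j)},\qquad F_0\le\tfrac12+2r^2\le e^{4r^2}\,\bar\Phi(t_1).$$

Suppose $S(X)>\ell_1$, and put $z=\min\{(S(X)-\ell_1)/\sigma,\ z_*\}$. Let $i$ be the largest index with $t_i<z$. Then $1\le i<J$, $X\in A_i$, $i\le z_*/r+1$ and $t_i\ge z-r$. Every factor of $\hat p$ is at most one, so
$$\hat p\le\prod_{j<i}F_j\le e^{Cz_*^3r}\,\bar\Phi(t_i)\le e^{Cz_*^3r+2z_*r}\,\bar\Phi(z)\le e^\varepsilon\,\bar\Phi(z).$$

Finally, $\lambda(z)\ge z$ gives $\bar\Phi(z_*)\le e^{-2}\alpha$, which proves (3). The bound $\lambda\ge1/2$ gives $\bar\Phi(z_\alpha+2\varepsilon)\le e^{-\varepsilon}\alpha$, which proves the last assertion. ∎

## S4. Proof of Proposition 1

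We hide a random direction, as in oracle lower bounds for diameters (Brieden et al. 2001). Put $b^2=n/(2\log(8B))$, and define the norms
$$S_\theta(x)=\max\{|x|,\ b\,|\langle\theta,x\rangle|\},$$
with $\theta$ uniform on the unit sphere. For each fixed $x$, the standard spherical cap bound gives
$$\Pr\big(S_\theta(x)\ne|x|\big)\le2e^{-n/(2b^2)}=\frac1{4B}.$$
Thus, for each value of the rule's random seed, its runs on $S_\theta$ and on the Euclidean norm agree with probability at least $3/4$ over $\theta$.

Suppose that $U\le bz_{2\alpha}$ with probability at least $1/2$ for the Euclidean norm. Then, for some $\theta$, the same event has probability at least $3/8$ for $S_\theta$. But $P(S_\theta>bz_{2\alpha})\ge2\bar\Phi(z_{2\alpha})=4\alpha$. The false alarm probability for $S_\theta$ is therefore at least $3\alpha/2$, a contradiction. ∎

## S5. Proof of Theorem 4

**Upper bound.** If $B<40L$, return $\hat p=1$. Its risk is $L+1$, which has the required order.

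Otherwise put $J=\lceil8L\rceil$ and $N=\lfloor B/(J+1)\rfloor-2$, so that $N\ge B/(4(J+1))$. For $j<J$, let $\ell_{j+1}$ be the smaller of two draws conditioned to exceed $\ell_j$. The ratios $\pi_j=P(A_{j+1}\mid A_j)$ are then independent with density $2x$ on $(0,1)$. Hence
$$\mathbb E(1/\pi_j-1)=1,\qquad\mathbb E\sqrt{\pi_j}=4/5.$$
Run Algorithm 1 with exact conditional sampling. It is valid by Theorem 1 and uses at most $2J+(J+1)N\le B$ draws.

Condition on $X$ and the levels. For $j<k$, the variables $NF_j-1$ are independent $\operatorname{Bin}(N-1,\pi_j)$. If $k<J$, put $\pi'=p/P(A_k)\ge\pi_k$. Then $V\le F'$, where $NF'-1$ is an independent $\operatorname{Bin}(N-1,\pi')$ variable. Define
$$W=\sum_{j<k}(F_j/\pi_j-1)+1_{\{k<J\}}(F'/\pi'-1).$$
Since $\log x\le x-1$,
$$\log(\hat p/p)\le W+\log_+\big(P(A_J)/p\big).$$

A summand of $W$ with parameter $\pi$ has mean $(1/\pi-1)/N$, and its variance is at most the same quantity. The conditional mean of $W_+$ is therefore at most $v+\sqrt v$, where $v=N^{-1}\sum_{j<J}(1/\pi_j-1)$. The levels are independent of $X$, and $\mathbb Ev=J/N\le CL^2/B$.

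For the remaining term, $\log_+x\le\sqrt x$ gives
$$\mathbb E\big[\log_+(P(A_J)/p)\mid p\le\alpha\big]\le2\alpha^{-1/2}(4/5)^J\le2\alpha\le2/B.$$
The risk is thus at most $C(L^2/B+L/\sqrt B)$. This proves the upper bound, since $L^2/B+L/\sqrt B\le L$ when $B\ge40L$.

**Lower bound.** Fix a valid rule. Consider $S(X)=\vartheta\Lambda$, where $\Lambda$ is standard exponential and $\vartheta>0$ is unknown. Then $p=e^{-\Lambda}$.

By lack of memory, the $i$th requested draw has the form $\max(\ell,0)+\vartheta E_i$, with independent standard exponentials $E_i$. Put
$$\Sigma=\sum_{i=1}^BE_i,\qquad\Xi=\Lambda+\Sigma,\qquad\beta=\Lambda/\Xi.$$
The vector $(E_i/\Sigma)_i$ is independent of $(\Lambda,\Sigma)$. The rule is therefore a randomized function of $(\beta,\ \log\vartheta+\log\Xi)$. Moreover, $\beta$ and $\Xi$ are independent, and $p^*=(1-\beta)^B$ is uniform.

We remove the scale by the Hunt–Stein averaging argument. Let $\log\vartheta$ be uniform on $[-b,b]$, and let $b\to\infty$. Replacing $\log\vartheta+\log\Xi$ by an independent uniform on $[-b,b]$ changes its joint law with $(\Lambda,\Sigma)$ by $o(1)$ in total variation. After this replacement the rule is a randomized function of $\beta$ alone, and it is valid up to $o(1)$.

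Fix $a\in(0,1)$. The conditional probability $\Pr(p\le a\wedge\alpha\mid\beta)$ is nondecreasing in $\beta$. The Neyman–Pearson lemma therefore gives
$$\liminf_{b\to\infty}\Pr(p\le a\wedge\alpha,\ \hat p>a)\ge\Pr(p\le a\wedge\alpha,\ p^*>a).$$
Now $\log_+(\hat p/p)=\int_0^11\{p\le a<\hat p\}\,da/a$. By Fatou's lemma, the worst-case risk is at least
$$\mathbb E\big[\log_+(p^*/p)\mid p\le\alpha\big]=\mathbb E\big[\{\Lambda-B\log(1+\Lambda/\Sigma)\}_+\,\big|\,\Lambda\ge L\big].$$

The event $\Sigma\ge B+\sqrt B$ is independent of $\Lambda$. Its probability is positive for each $B$ and tends to $\bar\Phi(1)$, so it is bounded below by a universal constant. On this event the expression in braces increases with both $\Lambda$ and $\Sigma$. With $y=L/(1+B^{-1/2})\ge L/2$, it is at least
$$(L-y)+\{y-B\log(1+y/B)\}\ge\frac{L}{2\sqrt B}+c\min\{L,\ L^2/B\}.$$
This proves the lower bound. ∎

## S6. Proof of Theorem 5

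We use the backward conditioning argument of conformal prediction (Vovk, Gammerman and Shafer 2005). Let $\mathcal G_t$ be generated by $\mathcal B^t$ and by all profiles and randomization after time $t$.

By (E), given $\mathcal G_t$, the $Z_i^t$ are independent uniform draws from their multisets. Their randomized ranks are then independent uniforms, so $\xi^t\sim N(0,I_n)$ given $\mathcal G_t$. In charts (A) and (B), Theorem 1 shows that $\hat p_t$ is uniform given $\mathcal G_t$. Every later p-value is $\mathcal G_t$-measurable. The p-values are therefore independent, which proves part 1.

For chart (C), Theorem 1 applies conditionally on $\mathcal B^t$, so each $\hat p_t$ is uniform. A union bound gives $\Pr(T_0\le t)\le\alpha t$. Hence $\mathbb ET_0\ge\sum_{t\ge0}(1-\alpha t)_+\ge1/(2\alpha)$, which proves part 2.

For part 3, condition on all the data. In (A), the observed profile has $P$-mass at least $(m+t)^{-n}$. In (B), the variables $\Phi(\xi_i^t)$ are independent and uniform on intervals of length at least $1/(m+t)$. In both cases the conditional law of $X$ is at most $(m+t)^nP$. ∎
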